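\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Sym}{Sym}

\title{Prescribing the Steklov spectrum in a conformal class:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
We give a short, self-contained proof of a theorem of P.~Jammes: in dimension
$n\geq3$, and for any boundary density, a conformal change of metric can give
arbitrary positive values, repetitions allowed, to the first $N$ non-zero
Steklov eigenvalues. The metric is found in an explicit finite-dimensional
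family of smooth conformal metrics.

Keywords: Steklov eigenvalues, inverse eigenvalue problem, conformal class.

\medskip
\textsc{R\'esum\'e.---}
Nous donnons une preuve courte et autonome du th\'eor\`eme de P.~Jammes sur la
prescription conforme des premi\`eres valeurs propres de Steklov. La m\'etrique
est choisie dans une famille explicite de dimension finie.
}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold with non-empty boundary
and outward unit normal $\nu$, and let $\rho$ be a positive continuous function
on $\partial M$. A Steklov eigenvalue is a number $\sigma$ for which some
non-zero function $u$ satisfies
\begin{equation}\label{intro:pb}
\left\{\begin{array}{ll}
\Delta u=0 & \text{in }M,\\
\partial_\nu u=\sigma\rho u & \text{on }\partial M.
\end{array}\right.
\end{equation}
We list these eigenvalues with multiplicity as
$0=\sigma_0<\sigma_1(M,\rho,g)\leq\sigma_2(M,\rho,g)\leq\cdots$.

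Many inequalities are known for the $\sigma_k$ under geometric assumptions (see
the survey \cite{cggs}). Following Y.~Colin de Verdi\`ere's work on the
Laplacian \cite{cdv86,cdv87}, P.~Jammes showed that in dimension at least~3 the
conformal class alone puts no restriction on finitely many of them. Our purpose
is to give a simpler proof of his result.

\begin{theo}[Jammes \cite{ja14}]\label{intro:th}
Assume that $n=\dim M\geq3$. For every positive $\rho\in C^0(\partial M)$,
every $N\geq1$ and all real numbers $0<a_1\leq\cdots\leq a_N$, the conformal
class of $g$ contains a smooth metric $\tilde g$ with
$$\sigma_k(M,\rho,\tilde g)=a_k\qquad(1\leq k\leq N).$$
\end{theo}

\begin{rem}
The metric we obtain has the form
\begin{equation}\label{intro:metric}
\tilde g=\eps^2\Bigl(\phi+\eps\sum_{1\leq i<j\leq N+1}c_{ij}\psi_{ij}
+\eps\delta\Bigr)^{\frac2{n-2}}g ,
\end{equation}
where $\eps$, $\delta$ and the $c_{ij}$ are positive constants. The bump
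functions $\phi$ and $\psi_{ij}$ depend neither on $\rho$ nor on the values
$a_k$. They can be supported in any neighbourhood of a boundary point.
\end{rem}

\begin{rem}
The theorem fails on surfaces, where multiplicities are bounded in terms of the
index and the topology. Such bounds are the other subject of \cite{ja14}, and
we do not return to them.
\end{rem}

The general strategy is Colin de Verdi\`ere's \cite{cdv86,cdv87,cdv88}:
approximate the problem by a weighted complete graph, then remove the error by
a topological argument. In \cite{ja14} the approximation goes through a
Steklov--Neumann problem on shrinking neighbourhoods of the graph, an auxiliary
non-conformal deformation, discontinuous metrics and their smoothing, and a
last deformation that accounts for $\rho$. It relies on two abstract
convergence lemmas from \cite{cdv86} and on a theorem about graphs from
\cite{cdv88}. X.~He and Z.~Wang \cite{hw} use the same technique for the Robin
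problem.

The proof below needs none of these steps. The function $\phi$ marks the
vertices and the $\psi_{ij}$ mark the edges; they never move or shrink. We first
let $\eps\to0$ in \eqref{intro:metric} \emph{with $\delta$ fixed}. The
normalised energy then dominates a fixed $H^1$ norm, so weak compactness is
enough to pass to the limit, and the limit operator already has rank $N$. The
second limit, $\delta\to0$, is a monotone limit of $N\times N$ matrices. The
density $\rho$ only affects the masses of the vertices, and an explicit formula
solves the graph problem for any masses. Apart from standard Hilbert space
theory, we use the Poincar\'e inequality, the compactness of the trace, and the
theorems of Dini and Brouwer.

Several ingredients have precedents. The closest construction we know is that
of Z.~Chen, C.-G.~Long and S.~Zhang \cite{clz}, for Dirichlet multiplicities of
Euclidean domains. They also keep the tubes fixed, place the edge weights in a
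coefficient normalised by capacities, and apply Brouwer's theorem on a ball of
symmetric matrices. Their coefficient is piecewise constant, of sizes $1$,
$\tau$ and $\tau^2$; it is treated by quantitative estimates and smoothed
afterwards. Our first limit is of a classical kind: see \cite{si78} for
increasing quadratic forms and \cite{cdgh} for Neumann-to-Dirichlet maps with
perfectly conducting inclusions. The formula for the graph uses the
eigenvectors of G.~Soules \cite{so83}, which were applied to graph Laplacians
in \cite{dlv}. No result of these papers is assumed.

Section~\ref{stek} rewrites the Steklov problem in terms of a compact operator.
The two limits are taken in Section~\ref{conv}, and Theorem~\ref{intro:th} is
proved in Section~\ref{presc}.

\section{The Steklov problem}\label{stek}

\subsection{Notation}
Functions are real, and integrals and norms refer to $g$. The boundary may be
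smooth or only Lipschitz. Let $L=L^2(\partial M,\rho)$, with scalar product
$(\cdot,\cdot)$, and let $\cH=H^1(M)/\R$. By the Poincar\'e inequality, $\cH$
is a Hilbert space for the norm $\|f\|_\cH^2=\int_M|\de f|^2$.

For a continuous function $b\geq0$ on $\partial M$, not identically zero, put
$$\Gamma_bf=b\,(f_{|\partial M}-\bar f),\qquad \bar f=\frac{(bf,b)}{(b,b)}.$$
This is the trace, followed by multiplication by $b$ and by the orthogonal
projection onto $b^\perp$. It vanishes on constants, so it defines a compact
operator $\Gamma_b:\cH\to L$. The map $b\mapsto\Gamma_b$ is continuous from the
uniform norm to the operator norm.

\subsection{The inverse operator}
Let $\cK$ be a closed subspace of $\cH$ and $w$ a positive continuous function
on $M$. For $y\in L$ there is a unique $u\in\cK$ such that
\begin{equation}\label{stek:weak}
\int_Mw\langle\de u,\de f\rangle=(y,\Gamma_bf)\qquad\text{for all }f\in\cK .
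\end{equation}
We set $T(\cK,w,b)\,y=\Gamma_bu$. If $\Gamma_b$ is restricted to $\cK$, and
$\cK$ carries the scalar product on the left of \eqref{stek:weak}, then
$u=\Gamma_b^*y$. Hence $T=T(\cK,w,b)=\Gamma_b\Gamma_b^*$ is a compact,
self-adjoint, non-negative operator on $L$. Completing the square gives
\begin{equation}\label{stek:sup}
(Ty,y)=\sup_{f\in\cK}\Bigl(2(y,\Gamma_bf)-\int_Mw|\de f|^2\Bigr).
\end{equation}
From now on, $p=\frac{n-1}{2(n-2)}$.

\begin{lem}\label{stek:lem}
Let $h\in C^\infty(M)$ be positive, let $\eps>0$, and put
$\tilde g=\eps^2h^{2/(n-2)}g$. The non-zero eigenvalues of $T(\cH,h/\eps,h^p)$,
with multiplicity, are the numbers $1/\sigma_k(M,\rho,\tilde g)$, $k\geq1$.
\end{lem}

\begin{proof}
Write $b=h^p$. Passing from $g$ to $\tilde g$ multiplies the energy density by
$\eps^{n-2}h$ and the boundary measure by $\eps^{n-1}b^2$. The weak form of
\eqref{intro:pb} for $\tilde g$ is therefore
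$$\int_M\frac h\eps\langle\de u,\de f\rangle=\sigma\,(bu,bf)
\qquad\text{for all }f\in H^1(M).$$
If $\sigma\neq0$, the choice $f=1$ gives $\bar u=0$. Each class in $\cH$ has
exactly one representative with $\bar u=0$, and for it
$(bu,bf)=(\Gamma_bu,\Gamma_bf)$. So the equation reads
$u=\sigma\Gamma_b^*\Gamma_bu$ in $\cH$. Finally, $\Gamma_b^*\Gamma_b$ and
$\Gamma_b\Gamma_b^*$ have the same non-zero eigenvalues, with the same
multiplicities.
\end{proof}

\section{Spectral convergence theorems}\label{conv}

\subsection{A complete graph in the manifold}\label{conv:graph}
Take a chart identifying a neighbourhood of a boundary point with
$\{z\in\R^n:|z|<1,\ z_n\geq0\}$, and distinct points $q_1,\dots,q_{N+1}$ of the
$z_1$-axis in this half-ball. Since $n\geq3$, this axis bounds infinitely many
open half-planes contained in $\{z_n>0\}$. Give each pair $i<j$ its own
half-plane, and draw in it the semicircle with diameter $[q_i,q_j]$. (This is
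the usual embedding of a graph in a book.) Two semicircles can meet only at an
endpoint.

Let $U_i$ be a coordinate half-ball centred at $q_i$, open in $M$. We take the
$U_i$ so small that their closures are disjoint and miss the semicircles not
ending at their centres. Shortening the semicircles slightly, we get disjoint
compact arcs $\gamma_{ij}$ in the interior of $M$, joining $U_i$ to $U_j$. They
have disjoint open neighbourhoods $W_{ij}$ with $W_{ij}\cap U_k=\emptyset$ for
$k\neq i,j$.

Fix a smooth $\phi\geq0$ with $\{\phi>0\}=\bigcup U_i$, and put
$$\cH_0=\{f\in\cH:\ \phi\,\de f=0\},\qquad\Gamma_0=\Gamma_{\phi^p},\qquad
\mu_i=\int_{U_i\cap\partial M}\phi^{2p}\rho>0 .$$
The closed subspace $\cH_0$ consists of the functions that are constant on each
$U_i$. The map $x\mapsto\sum_ix_i\phi^p\mathbf 1_{U_i}$ identifies the
$N$-dimensional Euclidean space
$$F=\Bigl\{x\in\R^{N+1}:\sum\mu_ix_i=0\Bigr\},\qquad\|x\|^2=\sum\mu_ix_i^2,$$
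with a subspace of $L$. For $f\in\cH_0$, the vector $\Gamma_0f$ belongs to $F$:
it is the list of values of $f$ on the $U_i$, minus their weighted mean.

Let $\Sym(F)$ be the space of symmetric operators on $F$, with the operator
norm. We regard them as operators on $L$ that vanish on $F^\perp$; inverses and
positive definiteness always refer to $F$. For real weights $c=(c_{ij})_{i<j}$,
the graph Laplacian $A_c\in\Sym(F)$ is defined by
$$(A_cx,x)=\sum_{i<j}c_{ij}(x_i-x_j)^2 .$$
We write $c>0$ if all the weights are positive. In that case $A_c$ is positive
definite.

\begin{lem}\label{conv:edges}
There are smooth functions $\psi_{ij}\geq0$ such that, for all $c>0$ and
$x\in F$, the function $\psi_c=\sum c_{ij}\psi_{ij}$ satisfies
$$\inf\Bigl\{\int_M\psi_c|\de f|^2:\ f\in\cH_0,\ \Gamma_0f=x\Bigr\}=(A_cx,x).$$
\end{lem}

\begin{proof}
Choose $\psi_{ij}\in C_c^\infty(W_{ij})$, non-negative and positive on
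$\gamma_{ij}$, and let
$$\kappa_{ij}=\inf\Bigl\{\int_M\psi_{ij}|\de f|^2:\ f\in H^1(M),\
f=1\text{ on }U_i,\ f=0\text{ on }U_j\Bigr\}<\infty.$$
On some smooth connected neighbourhood $V$ of $\gamma_{ij}$, the function
$\psi_{ij}$ has a positive lower bound. Since $V$ meets $U_i$ and $U_j$ in sets
of positive measure, the Poincar\'e inequality on $V$ gives $\kappa_{ij}>0$.
Rescale $\psi_{ij}$ so that $\kappa_{ij}=1$. If $f=x_i$ on $U_i$ for all $i$,
then $\int_M\psi_{ij}|\de f|^2\geq(x_i-x_j)^2$. This proves the inequality
$\geq$.

For the converse, let $f_{ij}$ be almost minimising for $\kappa_{ij}$, let
$\chi_{ij}\in C_c^\infty(W_{ij})$ equal $1$ near the support of $\psi_{ij}$,
and let $f_0$ be a smooth function equal to $x_i$ on each $U_i$. Put
$$f=f_0+\sum_{i<j}\chi_{ij}\bigl(x_j+(x_i-x_j)f_{ij}-f_0\bigr).$$
Then $f=x_i$ on each $U_i$, and $\de f=(x_i-x_j)\,\de f_{ij}$ on the support of
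$\psi_{ij}$. So $\int_M\psi_c|\de f|^2$ is as close to $(A_cx,x)$ as we wish.
\end{proof}

\subsection{Convergence to a finite-rank operator}
For a positive continuous function $v$ on $M$, define
$$T_{\eps,v}=T\bigl(\cH,\ v+\phi/\eps,\ (\phi+\eps v)^p\bigr)\quad(\eps>0),
\qquad T_{0,v}=T(\cH_0,v,\phi^p).$$

\begin{theo}\label{conv:th1}
The operator $T_{\eps,v}$ is a norm-continuous function of $(\eps,v)$, where
$\eps\in[0,\infty)$ and $v$ varies in the uniform norm.
\end{theo}

\begin{proof}
Let $(\eps_m,v_m)\to(\eps,v)$. Write $T_m=T(\cK_m,w_m,b_m)$ and $T=T(\cK,w,b)$
for the corresponding operators. Since $b_m\to b$ uniformly,
$\Gamma_{b_m}\to\Gamma_b$ in norm. If $T_m$ does not tend to $T$, then after
extraction there are unit vectors $y_m\in L$ for which $\|T_my_m-Ty_m\|$ stays
away from~$0$.

Let $u_m\in\cK_m$ solve \eqref{stek:weak} with the data $w_m$, $b_m$, $y_m$.
Taking $f=u_m$ gives
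$$(\min v_m)\,\|u_m\|_\cH^2\leq\int_Mw_m|\de u_m|^2
\leq\|\Gamma_{b_m}\|\,\|u_m\|_\cH .$$
So $\|u_m\|_\cH$ and $\int_Mw_m|\de u_m|^2$ are bounded. Extracting again, we
have weak limits $u_m\rightharpoonup u$ in $\cH$ and $y_m\rightharpoonup y$ in
$L$. Moreover $u\in\cK$. This is only in question when $\eps=0$, and then
$$\int_M\phi|\de u_m|^2\leq\eps_m\int_Mw_m|\de u_m|^2\longrightarrow0 .$$

Let $f\in\cK$. Then $f\in\cK_m$ for large $m$, and $w_m\,\de f\to w\,\de f$ in
$L^2$; when $\eps=0$ this holds because $\phi\,\de f=0$. We may therefore pass
to the limit in \eqref{stek:weak}, which shows that $Ty=\Gamma_bu$. As
$\Gamma_b$ and $T$ are compact, both $T_my_m=\Gamma_{b_m}u_m$ and $Ty_m$
converge in norm to $Ty$. This is a contradiction.
\end{proof}

\subsection{Convergence to the graph}

\begin{theo}\label{conv:th2}
As $\delta\to0^+$, the operator $T_{0,\delta+\psi_c}$ tends to $A_c^{-1}$ in
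norm, uniformly for $c$ in any compact subset of $\{c>0\}$.
\end{theo}

\begin{proof}
This operator is self-adjoint with range in $F$, so it belongs to $\Sym(F)$.
Let $y\in F$. By \eqref{stek:sup} and Lemma~\ref{conv:edges}, as $\delta$
decreases to $0$ the number $(T_{0,\delta+\psi_c}y,y)$ increases to
$$\sup_{f\in\cH_0}\Bigl(2(y,\Gamma_0f)-\int_M\psi_c|\de f|^2\Bigr)
=\sup_{x\in F}\bigl(2(y,x)-(A_cx,x)\bigr)=(A_c^{-1}y,y).$$
The approximants are continuous in $(c,y)$ by Theorem~\ref{conv:th1}, and the
limit is continuous too. By Dini's theorem, the convergence is uniform for $c$
in a compact set and $y$ in the unit sphere of $F$.
\end{proof}

\section{Prescription of the spectrum}\label{presc}

\subsection{Stability}
The following lemma is the form of Colin de Verdi\`ere's stability argument
\cite{cdv86,cdv88} that we need.

\begin{lem}\label{presc:stab}
Let $B\subset\Sym(F)$ be a closed ball, with centre $D$ and radius $r>0$, whose
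elements are positive definite. There is $\eta>0$ with the following property.
Let $(S_Y)_{Y\in B}$ be a norm-continuous family of compact self-adjoint
operators on $L$ with $\|S_Y-Y\|<\eta$ for all $Y\in B$. Then for some $Y\in B$,
the $N$ largest eigenvalues of $S_Y$ are the eigenvalues of $D$ on $F$,
multiplicities included.
\end{lem}

\begin{proof}
Choose $\alpha>0$ such that $Y\geq3\alpha$ on $F$ for all $Y\in B$. Let $S$ be
compact, self-adjoint and at distance less than $\alpha$ from $B$. By min-max,
$S$ has $N$ eigenvalues above $2\alpha$, and the rest of its spectrum lies below
$\alpha$. Because of this gap, the spectral projection $P_S$ for those $N$
eigenvalues depends continuously on $S$. For $Y\in B$, $P_Y$ is the orthogonal
projection onto $F$.

Fix an orthonormal basis $(e_k)$ of $F$. For $S$ in a neighbourhood of $B$, the
vectors $P_Se_k$ are independent, and the Gram--Schmidt process turns them into
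an orthonormal basis $(e_k^S)$ of the range of $P_S$. Let $\Phi(S)\in\Sym(F)$
have matrix $(Se_k^S,e_l^S)$ in the basis $(e_k)$. Its eigenvalues are the $N$
largest eigenvalues of $S$. The map $\Phi$ is continuous, and $\Phi(Y)=Y$ on
$B$. As $B$ is compact, there is $\eta>0$ such that $\Phi(S)$ is defined and
$\|\Phi(S)-Y\|\leq r$ whenever $Y\in B$ and $\|S-Y\|<\eta$.

The continuous map $Y\mapsto D+Y-\Phi(S_Y)$ then sends $B$ into itself. By
Brouwer's theorem it has a fixed point, and there $\Phi(S_Y)=D$.
\end{proof}

\subsection{The spectrum of a complete graph}

\begin{lem}\label{presc:graph}
The map $c\mapsto A_c$ is a linear isomorphism from $\R^{N(N+1)/2}$ onto
$\Sym(F)$. There is $c^0>0$ such that $A_{c^0}$ has eigenvalues $a_1,\dots,a_N$
on $F$.
\end{lem}

\begin{proof}
The form $\sum c_{ij}(x_i-x_j)^2$ is unchanged when a constant is added to $x$.
If it vanishes on $F$, it therefore vanishes on $\R^{N+1}$, and $c=0$. So the
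map is injective, and the two spaces have the same dimension.

For $1\leq k\leq N+1$, let $\Pi_k$ be the orthogonal projection of $F$ onto
$$F_k=\{x\in F:\ x_i=0\text{ for }i<k\},\qquad\dim F_k=N+1-k.$$
It replaces $x_1,\dots,x_{k-1}$ by $0$ and subtracts from the other coordinates
their weighted mean. With $s_k=\mu_k+\dots+\mu_{N+1}$, the usual formula for a
variance gives
$$(\Pi_kx,x)=\frac1{s_k}\sum_{k\leq i<j}\mu_i\mu_j(x_i-x_j)^2 .$$
Put $a_0=0$. The operator $\sum_{k=1}^N(a_k-a_{k-1})\Pi_k$ is multiplication by
$a_k$ on the line $F_k\cap F_{k+1}^\perp$, and it equals $A_{c^0}$ with
\[
c^0_{ij}=\mu_i\mu_j\sum_{k=1}^i\frac{a_k-a_{k-1}}{s_k}
\geq\frac{\mu_i\mu_j\,a_1}{s_1}>0\qquad(i<j).\qedhere
\]
\end{proof}

\subsection{Application to the Steklov spectrum}

\begin{proof}[Proof of Theorem~\ref{intro:th}]
Let $D=A_{c^0}^{-1}$. By Lemma~\ref{presc:graph}, every $Y$ in a small closed
ball $B\subset\Sym(F)$ centred at $D$ can be written $Y=A_{c(Y)}^{-1}$, where
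$c(Y)>0$ depends continuously on $Y$. Let $\eta$ be given by
Lemma~\ref{presc:stab}.

By Theorem~\ref{conv:th2}, we can fix $\delta>0$ such that the functions
$v_Y=\delta+\psi_{c(Y)}$ satisfy
$$\|T_{0,v_Y}-Y\|<\eta/2\qquad\text{for all }Y\in B.$$
By Theorem~\ref{conv:th1}, the map $(\eps,Y)\mapsto T_{\eps,v_Y}$ is continuous,
hence uniformly continuous, on $[0,1]\times B$. So we can fix $\eps>0$ such that
$$\|T_{\eps,v_Y}-T_{0,v_Y}\|<\eta/2\qquad\text{for all }Y\in B.$$
Lemma~\ref{presc:stab} now gives $Y\in B$ for which the $N$ largest eigenvalues
of $T_{\eps,v_Y}$ are $1/a_1,\dots,1/a_N$. Apply Lemma~\ref{stek:lem} to the
smooth positive function $h=\phi+\eps v_Y$. The resulting metric is
\eqref{intro:metric} with $c=c(Y)$, and it satisfies
$\sigma_k(M,\rho,\tilde g)=a_k$ for $1\leq k\leq N$.
\end{proof}

\begin{rem}
The same proof prescribes the first $N$ non-zero eigenvalues of the Laplacian in
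a conformal class, for $n\geq3$ and $M$ closed or with the Neumann condition
(compare \cite{cdv87}). Draw the graph in an interior chart, replace $L$ by
$L^2(M)$ and the trace by the inclusion, and take $p=\frac n{2(n-2)}$ and
$\tilde g=\eps h^{2/(n-2)}g$.
\end{rem}

\end{document}
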